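\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\sR}{\mathsf R}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Degree-Four Certificates for Sparse Singular Values\\
via a Partial Transpose}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diakonikolas, Hopkins, Pensia and Tiegel proved that sum-of-squares (SoS)
proofs of degree $O(1/\epsilon)$ certify a nontrivial bound on the largest
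$\eta$-sparse singular value of a $d\times n$ Gaussian matrix once $n$ exceeds
roughly $\eta^2d^{2+\epsilon}+d^{1+\epsilon}$. Their argument expands a high
Schatten norm into graph matrices. We give a short proof of their theorem, in a
stronger form: degree four suffices, and $d^\epsilon$ is replaced by at most
$\log^2 n$.

The certificate is the norm of one matrix. If $x_1,\dots,x_n$ are the columns
and $A_i=x_ix_i^\top-I$, this matrix has $(i,j)$ block $A_jA_i$ for $i\ne j$.
Its norm is bounded by two applications of Rudelson's inequality. We also
recover the tail bounds and the subgaussian extension of the original theorem,
and certify in polynomial time a bound on the distortion of a random subspace
that previously took quasipolynomial time.
\end{abstract}

\section{Introduction}

Let $M\in\R^{d\times n}$ have columns $x_1,\dots,x_n$. Throughout,
$n\ge\max\{d,2\}$ and $1/n\le\eta\le1$. The \emph{maximum $\eta$-sparse
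singular value} ($\eta$-\textsf{SSV}) of $M$ is the largest value of $\|Mu\|$
over unit vectors $u$ with at most $\eta n$ nonzero entries.

\begin{problem}[\textsf{SSV} certification]\label{prob}
Compute a number that is an upper bound on the $\eta$-\textsf{SSV} of
$M/\sqrt n$ for every input $M$, and is small with probability $1-o(1)$ when
$M\sim\cN(0,1)^{d\times n}$.
\end{problem}

The operator norm certifies a bound of order one, so a certificate is called
\emph{nontrivial} if it gives $o(1)$. Diakonikolas, Hopkins, Pensia and Tiegel
\cite{DHPT} gave nearly optimal certificates and applied them to robust
estimation, subspace distortion, $2\to p$ norms and sparse PCA.

\paragraph{Brief overview of results.}
We reprove the main theorem of \cite{DHPT} without using any of its lemmas. The
proof consists of completing one square (Section~\ref{sec:sos}) and bounding
the norm of one random matrix (Section~\ref{sec:norm}). It involves no trace
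expansion, graph matrices or induction.

\subsection{Main Algorithmic Result: A Single Spectral Certificate}

\paragraph{Summary of prior work.}
Up to logarithms, the fourth moment certificate of \cite{BBH} is nontrivial
when $n\gg\eta d^2$, and pairwise inner products of columns suffice when
$\eta\ll1/\sqrt d$. The following result covers the gap between the two. It is
the formal version of the main theorem, Theorem~1.5, of \cite{DHPT}.

\begin{fact}[{\cite[Theorem 4.4]{DHPT}}]\label{fact:old}
For an integer $p\ge2$ let
\[
\sR_p=\max\Big\{(p\log n)^{O(1)}\,d^{5/(2p)}
\max\Big\{\sqrt{\tfrac dn},\ \tfrac{\sqrt{\eta d}}{n^{1/4}}\Big\},\
O(\sqrt\eta)\Big\}.
\]
For Gaussian $M$, the best bound on the $\eta$-\textsf{SSV} of $M/\sqrt n$ with
an SoS proof of degree $O(p)$ has expectation at most $\sqrt{\sR_p}$. With
probability $1-\delta$ it is at most
$\sqrt{\sR_p}+O(\sqrt{\log(1/\delta)/n})$.
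\end{fact}

The resulting algorithm takes time $(nd)^{O(p)}$, so removing the factor
$d^{5/(2p)}$ takes quasipolynomial time. We know of no other published proof of
Fact~\ref{fact:old}.

\paragraph{Main algorithmic contribution.}
For a sufficiently large absolute constant $C_0$, set
\begin{equation}\label{eq:R}
\sR=C_0\Big(\frac dn+\sqrt\eta+\frac{\sqrt{\eta d\log n}}{n^{1/4}}\Big).
\end{equation}

\begin{theorem}[Main result; full version in Theorem~\ref{thm:full}]
\label{thm:main}
There is a polynomial-time algorithm that outputs an upper bound on the
$\eta$-\textsf{SSV} of $M/\sqrt n$ for every $M$, and whose expected output for
$M\sim\cN(0,1)^{d\times n}$ is $O(\sqrt{\sR})$. In particular, it is nontrivial
whenever
\[
\eta=o(1),\qquad d=o(n),\qquad \eta^2d^2\log^2n=o(n).
\]
The bound it outputs has an SoS proof of degree four.
\end{theorem}

Comparing term by term, $\sR=O(\sR_p)$ uniformly in $p$. Thus
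Theorem~\ref{thm:full}, which includes the tail bound, contains
Fact~\ref{fact:old} for all $p$ at once. The condition $d=o(n)$ is also
needed for $\sR_p=o(1)$, and it cannot be dropped, since a single column of $M$
has norm about $\sqrt d$.

\paragraph{Almost matching lower bounds.}
As explained in \cite{DHPT}, the low-degree lower bound of Mao and Wein
\cite{MW} is evidence that nontrivial certification is hard for
$n\ll\eta^2d^2$. Theorem~\ref{thm:main} comes within logarithmic factors of
this threshold in polynomial time.

\paragraph{Extensions of Theorem~\ref{thm:main}.}
The theorem remains true for jointly subgaussian entries
(Corollary~\ref{cor:subg}). We also obtain the \emph{operator norm resilience}
certificate used in robust statistics. It appears in \cite[Theorem 4.2]{DHPT}
with both sides raised to the $p$-th power, and a footnote there raises the
question of removing the powers. Theorem~\ref{thm:full}(a) does so.

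\subsection{An Algorithmic Application}

In \cite[Theorem 1.13]{DHPT}, distortion $\widetilde O(d^{1/2}/n^{1/4})$ is
certified for a random $d$-dimensional subspace of $\R^n$ in quasipolynomial
time. Section~6.2 of that paper asks for the same tradeoff in polynomial time.
Theorem~\ref{thm:dist} below achieves it.

\paragraph{Organization.}
Section~\ref{sec:tech} motivates the certificate and credits the ideas behind
it. Section~\ref{sec:prelim} lists the standard facts we use, and
Section~\ref{sec:cert} contains the whole proof of the main theorem.
Sections~\ref{sec:subg} and~\ref{sec:dist} treat subgaussian data and subspace
distortion.

\section{Techniques}\label{sec:tech}

This section is only motivation, and it ignores logarithms. Let $k=\eta n$. As
in \cite{DHPT}, the task is to bound $\sum_iw_i\ip{x_i,v}^2$ by $o(n)$, for all
unit vectors $v$ and all $w\in\{0,1\}^n$ with at most $k$ ones. Write
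\[
A_i=x_ix_i^\top-I,\qquad A(w)=\sum_iw_iA_i .
\]
The sum differs from $v^\top A(w)v$ by at most $k$.

\paragraph{Prior state of the art: Schatten norms.}
The proof in \cite{DHPT} eliminates $v$ by passing to the Schatten $p$-norm of
$\sum_iw_ix_ix_i^\top$. This step can lose a factor $d^{1/p}$, so $p$ must be
large. The resulting polynomial is split into $p^{O(p)}$ pieces, which are
controlled by an Efron--Stein decomposition, an induction over merged cycles,
graph matrix norm bounds and a flow argument.

\paragraph{Our approach: keep $v$ and square once.}
We use $(v^\top A(w)v)^2\le\|A(w)v\|^2$, which loses nothing when $v$ is an
eigenvector. The right side is a quadratic form in $w\otimes v$:
\[
\|A(w)v\|^2=\sum_{i,j}w_iw_j\,v^\top A_iA_jv .
\]
The terms $i=j$ add up to about $d\sum_iw_i\ip{x_i,v}^2$. This is linear in the
quantity whose square we are bounding, so it can be absorbed.

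\paragraph{First attempt: the Gram matrix.}
The obvious matrix for this form has blocks $A_iA_j$. It has rank at most $d$
and norm $\|\sum_iA_i^2\|\approx nd$. This is far too large, with or without
the diagonal blocks.

\paragraph{The fix: transpose each block.}
Since $v^\top A_iA_jv=v^\top A_jA_iv$, we may use the blocks $A_jA_i$ instead.
Let $K$ be this matrix with its diagonal blocks removed. It has side length
$nd$ and Frobenius norm about $nd^{3/2}$, and the rank obstruction is gone. A
flat spectrum would give $\|K\|\approx d\sqrt n$, and we prove this upper bound
up to an additive $O(n)$. The off-diagonal terms then contribute at most
$k(d\sqrt n+n)$, which is $o(n^2)$ when $\eta\ll1$ and $n\gg\eta^2d^2$.

The order of the factors matters for the following reason. The blocks of
$KK^\top$ are sums of terms $A_j(A_iA_{i'})A_j$. Averaging such a term over
$x_j$ gives $\operatorname{tr}(A_iA_{i'})I+A_{i'}A_i$, which is controlled by
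the ordinary Gram matrix of the $n$ independent vectors $A_i\in\R^{d^2}$. The
other order produces $A_iA_j^2A_{i'}$, and $\E A_j^2=(d+1)I$ is large.

\paragraph{Sources of the ideas.}
The formulation with Boolean weights is taken from \cite{DHPT}, as is the
insight that one must center and avoid low-rank matrix representations. The
closest precedent for our argument is the certificate of Ge and Ma \cite{GM}
for the injective norm of a random overcomplete $3$-tensor. They too apply
Cauchy--Schwarz, separate the diagonal, choose a better unfolding of the rest,
and finish by decoupling and matrix concentration, although for a different
polynomial and matrix; see also \cite{HSS}. Transposing each block is the
\emph{partial transpose} of quantum information theory, where its norm is used
to bound quadratic forms on product vectors \cite{Mon}. Decoupling followed by
matrix concentration is a standard method; see \cite{TW,FZ} for recent uses.
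The passage to subgaussian data through Talagrand's comparison theorem is due
to \cite{DHPT2}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$
and $\ip{\cdot,\cdot}$ for the Frobenius norm and inner product of matrices.
The $a$-th coordinate of a vector $z$ is $z(a)$. For a random variable,
$\|Y\|_{L^q}=(\E|Y|^q)^{1/q}$. The symbols $\lesssim$ and $C$ stand for
absolute constants.

\subsection{Sum-of-Squares Proofs}

Let $k=\eta n$. We use the same constraints as \cite{DHPT}, in variables
$w,u\in\R^n$ and $v\in\R^d$:
\[
\cB=\Big\{w_i^2=w_i\ \ \forall i,\ \ \sum_iw_i\le k\Big\},\qquad
\cA=\cB\cup\big\{w_iu_i=u_i\ \ \forall i,\ \ \|u\|^2=1,\ \ \|v\|^2=1\big\}.
\]
For either system, $\vdash_4f\le g$ means that
$g-f=\sigma_0+\sigma_1\cdot(k-\sum_iw_i)+\sum_\ell q_\ell h_\ell$, where
$\sigma_0,\sigma_1$ are sums of squares, the $q_\ell$ are polynomials, the
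equations $h_\ell=0$ belong to the system, and every summand has degree at most
four. Such inequalities can be added, chained and multiplied by nonnegative
constants. The following three rules are immediate from the definition.
\begin{itemize}
\item[(S1)] If $H\preceq H'$ and $y$ is a vector of polynomials of degree at
most two, then $\vdash_4y^\top Hy\le y^\top H'y$.
\item[(S2)] Under $\cB$, the polynomials $w_i^2q(v)$ and $w_iq(v)$ are
interchangeable for every quadratic $q$.
\item[(S3)] $\cB\vdash_4(\sum_iw_i)\|v\|^2\le k\|v\|^2$.
\end{itemize}

\subsection{Moments and Concentration}

\begin{fact}[Gaussian estimates]\label{fact:gauss}
Let $x$ be a standard Gaussian vector and $M\sim\cN(0,1)^{d\times n}$.
\begin{itemize}
\item[(i)] For every square matrix $H$,
$\E\ip{xx^\top-I,H}^2=2\|\tfrac12(H+H^\top)\|_F^2\le2\|H\|_F^2$.
\item[(ii)] If $f$ is $1$-Lipschitz, then
$\Pr[f(x)\ge\E f(x)+t]\le e^{-t^2/2}$ for $t\ge0$.
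\item[(iii)] $\E\|M\|\le\sqrt n+\sqrt d$ and
$\E\sigma_{\min}(M)\ge\sqrt n-\sqrt d$.
\item[(iv)] If $Y_1,\dots,Y_m\ge0$, not necessarily independent, satisfy
$\Pr[Y_\ell\ge\mu+t]\le e^{-t^2/2}$ for all $t\ge0$, where $\mu\ge0$, then
$\|\max_\ell Y_\ell\|_{L^{12}}\lesssim\mu+\sqrt{\log(2m)}$.
\end{itemize}
\end{fact}

Item (i) is the variance of a Gaussian quadratic form. For (ii) and (iii) see
\cite{DS}. For (iv), integrate the union bound
$\Pr[\max_\ell Y_\ell\ge\mu+\sqrt{2\log m}+t]\le e^{-t^2/2}$.

The only matrix concentration result we need is Rudelson's inequality
\cite{Rud}, in the following standard form.

\begin{fact}[{\cite[Theorem 5.1(1)]{Tro}, \cite[Theorem A.1]{CGT}}]
\label{fact:rud}
If $P_1,\dots,P_m$ are independent random positive semidefinite $r\times r$
matrices, then
\[
\E\Big\|\sum_jP_j\Big\|\le2\Big\|\sum_j\E P_j\Big\|
+C\log(2r)\,\E\max_j\|P_j\| .
\]
\end{fact}

\section{Degree-Four Certificates for Sparse Singular Values and Resilience}
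\label{sec:cert}

Given $M$ with columns $x_1,\dots,x_n$, let
\[
Q_M=\sum_{i=1}^nw_i\ip{x_i,v}^2,\qquad A_i=x_ix_i^\top-I,\qquad
\rho=\max_i\|x_i\|^2 .
\]
Let $K$ be the $nd\times nd$ matrix with $d\times d$ blocks
\[
K_{ij}=A_jA_i\quad(i\ne j),\qquad K_{ii}=0 .
\]
It is symmetric, because $K_{ij}^\top=K_{ji}$. The main theorem follows from
three lemmas, which are proved in the subsections below.

\begin{lemma}[The certificate]\label{lem:sos}
For every $M$ we have $\cB\vdash_4Q_M\le B_k(M)\,\|v\|^2$, where
\[
B_k(M)=\rho+2k+2\sqrt{k(1+\|K\|)}.
\]
\end{lemma}

\begin{lemma}[Norm bound]\label{lem:norm}
If $M\sim\cN(0,1)^{d\times n}$, then $\E\rho\lesssim d+\log n$ and
\[
\E\|K\|\lesssim n+d\sqrt n\log n .
\]
\end{lemma}

The third lemma is needed only for tail bounds and for subgaussian data. Let
\[
N(M)=\inf\big\{\lambda>0:\ \cB\vdash_4Q_M\le\lambda^2\|v\|^2\big\}.
\]
Every $\lambda>N(M)$ belongs to this set, since $\|v\|^2$ is a sum of squares.

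\begin{lemma}\label{lem:semi}
$N$ is a seminorm on $\R^{d\times n}$, and $N(M)\le\|M\|_F$.
\end{lemma}

\begin{theorem}[Formal version of Theorem~\ref{thm:main}]\label{thm:full}
Let $n\ge\max\{d,2\}$, $\eta\in[1/n,1]$ and $\delta\in(0,1)$. Let
$M\sim\cN(0,1)^{d\times n}$, let $\sR$ be as in \eqref{eq:R}, and put
$\beta=\sqrt{\sR}+\sqrt{2\log(1/\delta)/n}$.
\begin{itemize}
\item[(a)] \emph{(Operator norm resilience.)} We have
\[
\E\inf\big\{B:\ \cB\vdash_4\tfrac1nQ_M\le B\|v\|^2\big\}\le\sR,
\]
and $\cB\vdash_4\frac1nQ_M\le\beta^2\|v\|^2$ with probability at least
$1-\delta$.
\item[(b)] \emph{(Sparse singular values.)} We have
\[
\E\inf\big\{B:\ \cA\vdash_4\tfrac1{\sqrt n}v^\top Mu\le B\big\}\le\sqrt{\sR},
\]
and $\cA\vdash_4\frac1{\sqrt n}v^\top Mu\le\beta$ with probability at least
$1-\delta$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:full}]
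By Lemma~\ref{lem:norm} and Jensen's inequality,
\[
\frac{\E B_k(M)}n\lesssim\frac{d+\log n}n+\eta+\sqrt\eta
+\frac{\sqrt{\eta d\log n}}{n^{1/4}} .
\]
Both $\eta$ and $(\log n)/n$ are at most $\sqrt\eta$. With Lemma~\ref{lem:sos}
this gives
\begin{equation}\label{eq:mean}
\E N(M)^2\le\E B_k(M)\le n\sR .
\end{equation}
In particular $\E N(M)\le\sqrt{n\sR}$. By Lemma~\ref{lem:semi}, $N$ is
$1$-Lipschitz in the entries of $M$, so Fact~\ref{fact:gauss}(ii) gives
$N(M)<\beta\sqrt n$ with probability at least $1-\delta$. This proves (a).

Now let $\lambda>N(M)$. Expanding
$\sum_i(\lambda u_i-w_i\ip{x_i,v})^2\ge0$ and using $w_iu_i=u_i$ and (S2), we
get
\begin{equation}\label{eq:ssv}
\cA\vdash_4\quad 2\lambda\,v^\top Mu\le\lambda^2\|u\|^2+Q_M
\le\lambda^2(\|u\|^2+\|v\|^2)=2\lambda^2 .
\end{equation}
Thus $\cA\vdash_4v^\top Mu\le\lambda$, and (b) follows from the same two bounds
on $N(M)$.

For Theorem~\ref{thm:main}, the algorithm forms $K$, approximates its norm, and
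outputs a number in $(\sqrt{B_k(M)/n},\,2\sqrt{B_k(M)/n}\,]$. This takes
polynomial time. Any $\eta$-sparse unit vector $u$, the indicator $w$ of its
support, and any unit vector $v$ together satisfy $\cA$. So the output is a
valid bound by Lemma~\ref{lem:sos} and \eqref{eq:ssv}. Its expectation is at
most $2\sqrt{\sR}$ by \eqref{eq:mean}. Under the three stated conditions
$\sR=o(1)$, and Markov's inequality shows that the output is $o(1)$ with
probability $1-o(1)$.
\end{proof}

\subsection{The Sum-of-Squares Certificate}\label{sec:sos}

\begin{proof}[Proof of Lemma~\ref{lem:sos}]
Write $Q=Q_M$, $A(w)=\sum_iw_iA_i$ and $b=\sqrt{k(1+\|K\|)}$. Every polynomial
inequality below has a degree-four proof from $\cB$ by (S1)--(S3). First,
$Q=\sum_i(w_i\ip{x_i,v})^2\ge0$, and
\begin{equation}\label{eq:linear}
v^\top A(w)v=Q-\Big(\sum_iw_i\Big)\|v\|^2\ge Q-k\|v\|^2 .
\end{equation}
Next, $A_i^2=(\|x_i\|^2-2)x_ix_i^\top+I\preceq\rho\,x_ix_i^\top+I$, and
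$(w\otimes v)^\top K(w\otimes v)=\sum_{i\ne j}w_iw_j\,v^\top A_jA_iv$. Hence
\begin{align}
\|A(w)v\|^2
&=\sum_i(w_iv)^\top A_i^2(w_iv)+(w\otimes v)^\top K(w\otimes v)\notag\\
&\le\rho\,Q+(1+\|K\|)\,\|w\|^2\|v\|^2
\ \le\ \rho\,Q+b^2\|v\|^2 .\label{eq:square}
\end{align}
Let $t=\rho+b$, so that $2t-\rho\ge t$. By \eqref{eq:linear},
\eqref{eq:square} and $Q\ge0$,
\[
0\le\|A(w)v-tv\|^2\le(b^2+2tk+t^2)\|v\|^2-(2t-\rho)Q
\le(b^2+2tk+t^2)\|v\|^2-tQ .
\]
Divide by $t$. Since $b^2/t\le b$, we obtain
$Q\le(b+2k+t)\|v\|^2=B_k(M)\|v\|^2$.
\end{proof}

\subsection{Norm Bound for the Partial Transpose}\label{sec:norm}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Let $D=d+\log n$, and define
\[
\alpha=\max_j\|A_j\|_F,\qquad
\gamma=\max_{i\ne j}\frac{\|A_jx_i\|}{\|A_j\|_F}.
\]
(Almost surely no $A_j$ is zero.) The quantities $\|x_i\|$ and $\|M\|$ are
$1$-Lipschitz functions of Gaussians, with means at most $\sqrt d$ and
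$2\sqrt n$. Given $x_j$, the ratio $\|A_jx_i\|/\|A_j\|_F$ is a $1$-Lipschitz
function of $x_i$ with mean at most $1$. Since $\alpha\le\rho+\sqrt d$,
Fact~\ref{fact:gauss}(ii) and (iv) give
\begin{equation}\label{eq:scalars}
\|\rho\|_{L^6}+\|\alpha\|_{L^6}\lesssim D,\qquad
\|\gamma\|_{L^6}\lesssim\sqrt{\log n},\qquad
\big\|\,\|M\|\,\big\|_{L^6}\lesssim\sqrt n .
\end{equation}
This proves the claim about $\rho$. We turn to $K$.

\paragraph{Step 1: Decoupling.}
For $T\subseteq[n]$, let $K_T$ be obtained from $K$ by keeping the blocks
$(i,j)$ with $i\in T$, $j\notin T$ and setting the others to zero. The diagonal
blocks of $K$ vanish, so $K$ is four times the average of $K_T$ over all $T$.
Therefore $\E\|K\|\le4\max_T\E\|K_T\|$.

Fix $T$, which we may take to be nonempty and proper. For $j\notin T$, let
$Z_j\in\R^{|T|d\times d}$ be the block column $(A_jA_i)_{i\in T}$. Then
\[
\|K_T\|^2=\Big\|\sum_{j\notin T}Z_jZ_j^\top\Big\|,
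\]
and the summands are independent given $(x_i)_{i\in T}$. We estimate the two
terms in Fact~\ref{fact:rud}.

\paragraph{Step 2: The mean of a summand.}
Let $V$ be the $d^2\times|T|$ matrix whose columns are the matrices $A_i$,
$i\in T$, viewed as vectors. Fix $z=(z_i)_{i\in T}$ with $z_i\in\R^d$. The
$a$-th coordinate of $Z_j^\top z=\sum_{i\in T}A_iA_jz_i$ is $\ip{A_j,H_a}$,
where
\[
H_a=\sum_{i\in T}A_ie_az_i^\top
\]
does not depend on $x_j$. Column $c$ of $H_a$ equals column $a$ of
$\sum_{i\in T}z_i(c)A_i$. So Fact~\ref{fact:gauss}(i) gives
\[
\E_{x_j}\|Z_j^\top z\|^2\le2\sum_{a=1}^d\|H_a\|_F^2
=2\sum_{c=1}^d\Big\|\sum_{i\in T}z_i(c)A_i\Big\|_F^2
\le2\|V\|^2\|z\|^2 .
\]
That is,
\begin{equation}\label{eq:cond}
\big\|\E_{x_j}Z_jZ_j^\top\big\|\le2\|V\|^2 .
\end{equation}
The columns of $V$ are independent and have norm at most $\alpha$. By
Fact~\ref{fact:gauss}(i), each has second moment matrix $\preceq2I$. Applying
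Fact~\ref{fact:rud} to their outer products, in dimension $d^2\le n^2$, gives
\begin{equation}\label{eq:V}
\E\|V\|^2\lesssim n+\log n\cdot\E\alpha^2\lesssim n+D^2\log n .
\end{equation}

\paragraph{Step 3: The largest summand.}
For a unit vector $y\in\R^d$, block $i$ of $Z_jy$ is
$\ip{x_i,y}A_jx_i-A_jy$. We have $\|A_jx_i\|\le\alpha\gamma$,
$\|A_jy\|\le\alpha$ and $\sum_i\ip{x_i,y}^2\le\|M\|^2$. Thus
$\|Z_j\|\le\alpha\gamma\|M\|+\alpha\sqrt n$ for every $j\notin T$. By
\eqref{eq:scalars} and H\"older's inequality,
\begin{equation}\label{eq:max}
\E\max_{j\notin T}\|Z_j\|^2\lesssim nD^2\log n .
\end{equation}

\paragraph{Putting everything together.}
Apply Fact~\ref{fact:rud} to the matrices $Z_jZ_j^\top$ given $(x_i)_{i\in T}$,
in dimension $|T|d\le n^2$, and then average over $(x_i)_{i\in T}$. By
\eqref{eq:cond}, \eqref{eq:V} and \eqref{eq:max},
\[
\E\|K_T\|^2\lesssim n\E\|V\|^2+\log n\cdot\E\max_{j\notin T}\|Z_j\|^2
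\lesssim n^2+nD^2\log^2n\lesssim n^2+nd^2\log^2n .
\]
The last step uses $\log^4n\lesssim n$. Taking square roots and using Step~1
completes the proof.
\end{proof}

\subsection{The Best Certifiable Bound is a Seminorm}

\begin{proof}[Proof of Lemma~\ref{lem:semi}]
By (S2) and (S1),
\[
\cB\vdash_4\quad Q_M\le Q_M+\sum_i\big((1-w_i)\ip{x_i,v}\big)^2
=v^\top MM^\top v\le\|M\|_F^2\|v\|^2,
\]
so $N(M)\le\|M\|_F$. Homogeneity follows from $Q_{cM}=c^2Q_M$.

For the triangle inequality, let $M'$ have columns $x_i'$, and take
$\lambda>N(M)$ and $\lambda'>N(M')$. Sum the identity
\[
(\lambda+\lambda')\Big(\frac{f^2}\lambda+\frac{g^2}{\lambda'}\Big)-(f+g)^2
=\frac{(\lambda'f-\lambda g)^2}{\lambda\lambda'}
\]
over $i$, with $f=w_i\ip{x_i,v}$ and $g=w_i\ip{x_i',v}$. This gives
\[
\cB\vdash_4\quad Q_{M+M'}\le(\lambda+\lambda')
\Big(\frac{Q_M}\lambda+\frac{Q_{M'}}{\lambda'}\Big)
\le(\lambda+\lambda')^2\|v\|^2 .\qedhere
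\]
\end{proof}

\section{Transfer to Subgaussian Data}\label{sec:subg}

A centered random vector $X$ is \emph{$s$-subgaussian} if
$\Pr[|\ip{X,h}|>st\|h\|]\le2e^{-t^2}$ for all $h$ and all $t\ge0$. The entries
of a matrix are \emph{jointly $s$-subgaussian} if they form such a vector. We
follow the method of \cite{DHPT2}, which Lemma~\ref{lem:semi} lets us apply
without semidefinite duality.

\begin{fact}[{Talagrand's comparison theorem; see \cite[Section 8.6]{Ver}}]
\label{fact:tal}
Let $X\in\R^m$ be $s$-subgaussian, let $g\sim\cN(0,I_m)$, and let $\mathcal T$
be a nonempty symmetric subset of the unit ball. For $t\ge0$, with probability
at least $1-2e^{-t^2}$,
\[
\sup_{h\in\mathcal T}\ip{X,h}\le
Cs\Big(\E\sup_{h\in\mathcal T}\ip{g,h}+t\Big).
\]
\end{fact}

\begin{corollary}\label{cor:subg}
If the entries of $M$ are jointly $s$-subgaussian, then both high-probability
statements of Theorem~\ref{thm:full} hold with $\beta$ replaced by $Cs\beta$.
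\end{corollary}

\begin{proof}
Since $N$ is a seminorm, $N(M)=\sup_{H\in\mathcal T}\ip{M,H}$ for the symmetric
set $\mathcal T=\{H:\ip{Y,H}\le N(Y)\text{ for all }Y\}$. Each
$H\in\mathcal T$ satisfies $\|H\|_F^2\le N(H)\le\|H\|_F$, so $\mathcal T$ lies
in the unit ball. By Fact~\ref{fact:tal} and \eqref{eq:mean}, with probability
at least $1-\delta$,
\[
N(M)\lesssim s\big(\sqrt{n\sR}+\sqrt{\log(2/\delta)}\big)
\lesssim s\beta\sqrt n ,
\]
where we used $n\sR\ge1$. Both statements now follow from the definition of $N$
and \eqref{eq:ssv}.
\end{proof}

\section{Application: Distortion of Random Subspaces}\label{sec:dist}

The \emph{distortion} of a subspace of $\R^n$ is the largest value of
$\sqrt n\|y\|/\|y\|_1$ over its nonzero vectors $y$. As in \cite{DHPT}, we
bound it by showing that the subspace is well spread in the sense of
\cite{GLR}.

\begin{theorem}\label{thm:dist}
There is a polynomial-time algorithm that outputs an upper bound on the
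distortion of the row space of any $M\in\R^{d\times n}$. If $d=o(n)$ and
$M\sim\cN(0,1)^{d\times n}$, then with probability $1-o(1)$ the output is
$O\big((1+d^{1/2}/n^{1/4})\log n\big)$.
\end{theorem}

\begin{proof}
Find the largest $k\in[n]$ with $B_k(M)\le\sigma_{\min}(M)^2/2$ and output
$\sqrt{2n/k}$. If there is no such $k$, output $\sqrt n$, which is always
valid. (One-sided constant-factor approximations of the two sides suffice.)

To see that the output is valid, let $y=M^\top v$ with $\|v\|=1$, and let $S$
index the $k$ entries of $y$ of largest magnitude. By Lemma~\ref{lem:sos},
$\sum_{i\in S}y_i^2\le B_k(M)\le\|y\|^2/2$. Every other entry has magnitude at
most $\|y\|_1/k$. Hence
$\|y\|^2/2\le\sum_{i\notin S}y_i^2\le\|y\|_1^2/k$, as required.

Now let $M$ be Gaussian and put $\kappa=(n+d\sqrt n)\log^2n$. By
Lemma~\ref{lem:norm}, Markov's inequality and
Fact~\ref{fact:gauss}(ii)--(iii), with probability $1-o(1)$ we have
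$1+\|K\|\le\kappa$, $\rho\le n/20$ and $\sigma_{\min}(M)^2\ge n/2$. The integer
$k=\lfloor n^2/(400\kappa)\rfloor$ tends to infinity and is at most $n/20$. It
satisfies $B_k(M)\le n/20+n/10+n/10=n/4$, so the output is
$O(\sqrt{\kappa/n})$.
\end{proof}

\end{document}
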